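# Resonant evolution of small-mass-ratio binaries with a precessing secondary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the leading contribution of the precessing part of the secondary's spin to the phase of an eccentric, small-mass-ratio inspiral. Current models of these binaries are linear in the spin and hold its component along the orbital angular momentum constant. We show that this component jumps when twice the precession frequency crosses a multiple of the radial frequency, unless the secondary has the quadrupole moment of a black hole. We obtain the strength of every such resonance in closed form, without expanding in eccentricity or separation, and find that it never vanishes. The jumps add a phase term proportional to the square root of the mass ratio, half an order earlier than quadratic-in-spin effects are usually counted. The result covers generic inspirals into a non-rotating black hole and nearly equatorial inspirals into a rotating one. We also prove that such a secondary has chaotic orbits in Schwarzschild spacetime for every sufficiently small nonzero spin.

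## I. INTRODUCTION

A compact object spiraling into a massive black hole will complete tens of thousands of orbits in the band of the space-based detector LISA [1]. The phase of the signal is therefore sensitive to very small forces, including those that depend on the structure of the smaller body. To model it we need to know at which order in the mass ratio $\epsilon$ each force enters, and with what coefficient.

Warburton, Osburn and Evans [2] added the spin-curvature force to self-forced eccentric inspirals into a Schwarzschild black hole. They computed the $O(\epsilon^0)$ dephasing for aligned spins, and trajectories but no dephasing for misaligned spins. Following Ref. [3], they noted the open question of whether terms nonlinear in the spin produce resonances.

The problem at linear order in the spin is now essentially solved. The motion is known analytically [4–6], the spin corrections to the fluxes have been included in eccentric inspirals [7,8], and the treatment has been extended to generic orbits in Kerr spacetime [9–13]. In these first post-adiabatic (1PA) models the spin component $\chi_\parallel$ along the orbital angular momentum is constant. The perpendicular component $\chi_\perp$ drops out of the orbital phases [8,11].

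At quadratic order the spin-induced quadrupole appears, with a coefficient $\kappa$ equal to 1 for a black hole. Its effects are counted as second post-adiabatic (2PA), and have been calculated for quasicircular inspirals with aligned spins [14]. In the test-body problem, Rüdiger's constant [15] is known to survive at this order when $\kappa=1$ [16,17]. Ramond [18] recently evaluated resonant averages numerically on selected orbits and found them nonzero for $\kappa\ne1$. For $\kappa=0$, chaos has been seen in numerical integrations [19,20], and Kao and Cho [21] evaluated a Melnikov function numerically for four orbits. Related tidal resonances occur in hierarchical triples [22]. To our knowledge the strengths of the spin resonances have not been obtained analytically, nor has their effect on an inspiral been calculated.

In this work we do both. The resonance strength is given in Eq. (5.13) and the jump in $\chi_\parallel$ in Eq. (6.2). Our main result, Eq. (6.5), is the complete $O(\epsilon^{1/2})$ term of the phase, which is the first term beyond the 1PA models. Equation (7.3) establishes chaos for every $\kappa\neq1$.

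Section II sets out the forces involved and Sec. III our assumptions. In Sec. IV we describe the unperturbed motion, and in Sec. V we calculate the forcing terms. Section VI treats the inspiral and its waveform, and Sec. VII treats orbits at the separatrix. We conclude in Sec. VIII.

We set $G=c=M=1$, where $M$ is the mass of the primary, so the secondary has mass $\mu=\epsilon$. Its spin is $\mathbf S=\mu\,\mathbf s=\mu^2\boldsymbol\chi$. The primary has Kerr parameter $a$, and we use Boyer–Lindquist coordinates.

## II. PHYSICAL DRIVERS OF THE DEPHASING

We use the Mathisson–Papapetrou–Dixon (MPD) equations with the Tulczyjew–Dixon spin condition. The mass quadrupole is $-(\kappa/\mu)S_{\langle i}S_{j\rangle}$. Let $u^\alpha$ be the unit vector along the four-momentum, which differs from the four-velocity at $O(s^2)$. In the rest frame of the body the equations are [23]

$$
\dot u_i=-\mathcal B_{ij}s_j+O(s^2),\qquad 
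\frac{D_F\mathbf s}{d\tau}=\kappa\,\mathbf s\times\mathcal E\mathbf s+O(s^3). \tag{2.1}
$$

Here $\dot u=Du/d\tau$, $D_F$ is the Fermi–Walker derivative, and $\mathcal E$ and $\mathcal B$ are the electric and magnetic tidal tensors. The self-force and self-torque are included by imposing these equations in an effective metric [11,14].

The torque in Eq. (2.1) changes $\boldsymbol\chi$ at a rate $O(\epsilon)$. Its effect on $\chi_\parallel$ normally averages out, but at a resonance it acts coherently for a time $O(\epsilon^{-1/2})$. Since $\chi_\parallel$ contributes to the phase at $O(\epsilon^0)$, this suggests the expansion

$$
\Phi=\underbrace{\epsilon^{-1}\Phi_0}_{\text{adiabatic}}
+\underbrace{\Phi_1}_{\text{1PA: self-force},\ \chi_\parallel}
+\underbrace{\epsilon^{1/2}\,\Phi_{3/2}}_{\text{spin resonances}}+\cdots. \tag{2.2}
$$

The following sections derive this expansion and its last coefficient.

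## III. OVERVIEW OF THE APPROACH

We first reduce Eq. (2.1) to an equation for the spin in a frame carried by the tangent geodesic. We average the torque over a resonant orbit by contour integration. We then follow the passage through resonance by stationary phase, as is done for orbital resonances [24].

We take $\epsilon\to0$ at fixed $\chi$ and $\kappa$. The results for inspirals rest on three assumptions.

1. The self-force and self-torque are smooth functions of the instantaneous orbit and spin, with expansions in $\epsilon$ and $\mathbf s$, in a gauge that respects the symmetries of the background. This is the usual premise of multiscale models [11,25].
2. We consider a fixed interval of slow time $\tilde t=\epsilon t$. On it the adiabatic inspiral stays away from the separatrix and from eccentricities 0 and 1. It starts off resonance and crosses each resonance at a nonzero rate.
3. The orbit stays within $O(\epsilon)$ of the equatorial plane. The direction of the secondary's spin is arbitrary.

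For $a\neq0$ the third assumption selects the nearly equatorial orbits of Ref. [6]. For $a=0$ it is no restriction. The orbit then lies within $O(s)$ of the plane normal to the total angular momentum. By reflection symmetry, the self-force turns this plane at a rate $O(\epsilon s)=O(\epsilon^2)$, and so by $O(\epsilon)$ over the inspiral.

## IV. DESCRIPTION OF THE UNPERTURBED MOTION

### A. Bound geodesics and spin precession

Consider an equatorial geodesic with specific energy $E$ and angular momentum $L$. Let $w=1/r$ and $x=L-aE$. We orient $\varphi$ so that $x>0$, and retrograde orbits have $a<0$. A prime denotes a derivative with respect to Mino time, $d\lambda=w^2d\tau$. The radial equation is

$$
w'^2=U(w)\equiv E^2-1+2w-bw^2+2x^2w^3,\qquad b=x^2+2aEx+a^2. \tag{4.1}
$$

For a bound eccentric orbit $U$ has roots $0<w_1<w_2<w_3$, with apastron at $w_1$ and periastron at $w_2$. We define $W=1+x^2w^2$ and $C=xE+a$, which satisfy

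$$
x^2U=C^2+W\,(2x^2w-b). \tag{4.2}
$$

Evaluating this at $w=b/(2x^2)=w_1+w_2+w_3$ gives $C^2=2x^4(w_1+w_2)(w_1+w_3)(w_2+w_3)$. Thus $C$ never vanishes, and it is positive by continuity from $a=0$.

Let $(e_t,e_r,e_\varphi,e_z)$ be Carter's orthonormal frame on the equator, which is the static frame when $a=0$. Write $u=\sqrt W\,\eta+xw\,e_\varphi$, where $\eta$ is a unit timelike vector in the $(e_t,e_r)$ plane. Marck's frame [26] consists of the outward unit vector $e_1$ orthogonal to $\eta$ in that plane, together with

$$
e_2=xw\,\eta+\sqrt W\,e_\varphi,\qquad e_3=e_z. \tag{4.3}
$$

In this frame the nonzero tidal fields are

$$
\mathcal E=w^3\,\mathbb 1+3w^3\,\mathrm{diag}(-W,\,0,\,x^2w^2),\qquad 
\mathcal B_{13}=\mathcal B_{31}=-3xw^4\sqrt W. \tag{4.4}
$$

We write $s_3=s_\parallel$ and $s_1+is_2=s_\perp e^{-i\psi}$. Along any geodesic Marck's frame rotates about $e_3$ only. Parallel transport therefore keeps $s_\parallel$ fixed, and on the equator it gives [26]

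$$
\psi'=C/W. \tag{4.5}
$$

### B. Location of the resonances

Our results involve two complete elliptic integrals,

$$
\nu=\frac1\pi\int_{w_1}^{w_2}\frac{C\,dw}{W\sqrt U},\qquad 
\Theta=2\int_{-\infty}^{w_1}\frac{C\,dw}{W\sqrt{-U}}. \tag{4.6}
$$

The angle $\psi$ advances by $2\pi\nu$ in one radial period. The torque will turn out to depend on $2\psi$, so the resonances lie at

$$
2\nu=n,\qquad n=3,4,5,\dots \tag{4.7}
$$

Smaller $n$ do not occur because $\nu>1$ (Appendix A). Since $\nu\to1$ for wide orbits and $\nu\to\infty$ at the separatrix $w_2=w_3$, an adiabatic inspiral from large separation meets every $n\geq3$.

For $a=0$ we can set $w=(1-e\cos v)/p$, with semi-latus rectum $p$ and eccentricity $e$. Then $C/x^2=\sqrt{(p-2)^2-4e^2}\,/p^{3/2}$ and

$$
\begin{gathered}
\nu=\frac1\pi\int_0^\pi g(e\cos v)\,dv,\qquad \Theta=2\int_0^\infty g(e\cosh v)\,dv,\\
g(y)=\frac{\sqrt{[(p-2)^2-4e^2](p-3-e^2)}}{[p-3-e^2+(1-y)^2]\sqrt{p-6+2y}}.
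\end{gathered} \tag{4.8}
$$

## V. FORCING TERMS

### A. Spin-curvature force and quadrupole torque

Equations (2.1) and (4.4) give

$$
\dot u=3xw^4\sqrt W\,(s_3\,e_1+s_1\,e_3)+O(s^2). \tag{5.1}
$$

This has no component along $e_\varphi$, so $x$ is constant at $O(s)$. The energy $E_G$ of the tangent geodesic changes at the rate $3xw^4s_\parallel\,dr/d\tau$. From here on $E$ and $J$ denote the exactly conserved specific energy and axial angular momentum of the spinning test body. They satisfy

$$
E=E_G+s_\parallel xw^3+O(s^2),\qquad J=x+(a+s_\parallel)E+O(s^2). \tag{5.2}
$$

The acceleration also turns the frame. At a point of the equator, and for any $u$, Marck's $e_1$ and $e_3$ are the unit vectors orthogonal to $u$ in the $(e_t,e_r)$ and $(e_\varphi,e_z)$ planes. A change $\delta u=\delta u_1e_1+\delta u_3e_3$ therefore gives

$$
\delta e_1=\frac{\delta u_1}{\sqrt W}\,\eta,\qquad \delta e_3=-\frac{\delta u_3}{xw}\,e_\varphi .
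$$

Let $\boldsymbol\omega$ be the angular velocity of the frame relative to Fermi–Walker transport. Using $\eta\cdot e_2=-xw$ and $e_\varphi\cdot e_2=\sqrt W$, we find

$$
\boldsymbol\omega=\frac{Cw^2}{W}e_3+\frac{\sqrt W}{xw}\dot u_3\,e_1-\frac{xw}{\sqrt W}\dot u_1\,e_3
=\frac{Cw^2}{W}e_3-(\mathcal E-w^3\mathbb 1)\,\mathbf s . \tag{5.3}
$$

Here $C$ is evaluated on the tangent geodesic. The $O(s)$ displacement from the equator changes Eq. (5.3) only at $O(s^2)$, because the geodesic rotation rate is even under reflection. The frame components of the spin obey $d\mathbf s/d\tau=\mathbf s\times(\boldsymbol\omega+\kappa\mathcal E\mathbf s)$, that is,

$$
\frac{d\mathbf s}{d\tau}=\mathbf s\times\left[\frac{Cw^2}{W}e_3+(\kappa-1)\,\mathcal E\mathbf s\right]+O(s^3). \tag{5.4}
$$

Equivalently,

$$
\frac{ds_\parallel}{d\tau}=-\frac32(\kappa-1)\,s_\perp^2\,w^3W\sin2\psi+O(s^3), \tag{5.5}
$$

$$
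\frac{d\psi}{d\tau}=\frac{Cw^2}{W}+3(\kappa-1)\,s_\parallel w^3\left(x^2w^2+W\cos^2\psi\right)+O(s^2). \tag{5.6}
$$

The cancellation in Eq. (5.5) at $\kappa=1$ is the conservation law found in Ref. [16].

### B. Self-force

Let $P=(E,J)$. Let $q_A$, with $A=r,\varphi$, be the angle variables of the tangent geodesic, which advance in $t$ at the frequencies $\Omega_A$. We put $q_r=0$ at apastron.

Reflection in the equator reverses $s_1$, $s_2$ and the vertical motion, all of which are $O(\epsilon)$. It leaves $P$, $q_A$ and $s_\parallel$ unchanged. The reversed quantities can therefore enter the equations for $P$ and $q_A$ only quadratically. Since $P$ changes only through the self-force and self-torque,

$$
\begin{aligned}
\frac{dP}{dt}&=\epsilon F^{(0)}+\epsilon^2\left(F^{(1)}+\chi_\parallel F^{(s)}\right)+O(\epsilon^3),\\
\frac{dq_A}{dt}&=\Omega_A(P)+\epsilon\left(f_A^{(1)}+\chi_\parallel f_A^{(s)}\right)+O(\epsilon^2).
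\end{aligned} \tag{5.7}
$$

The coefficients depend on $P$ and $q_r$ but not on $\psi$. The $O(\epsilon)$ changes in the primary's mass and spin can be included in $F^{(1)}$ and $f^{(1)}_A$ [11], and play no further role.

The self-field also rotates the spin at a rate $O(\epsilon)$ relative to the frame, which we normalize in the effective metric. At this order the angular velocity is that of a non-spinning equatorial orbit, so reflection symmetry forces it to lie along $e_3$. It adds $O(\epsilon)$ to $d\psi/dt$ but only $O(\epsilon^2)$ to $d\chi_\parallel/dt$, consistent with Refs. [8,11]. Equation (5.5) is thus the whole of $d\chi_\parallel/dt$ at $O(\epsilon)$.

### C. Resonant torque

Take a geodesic with $2\nu=n$ and radial Mino period $\Lambda$. Set $\lambda=\psi=0$ at apastron. The average of Eq. (5.5) is controlled by

$$
\mathcal A\equiv-\oint 3w^3W e^{2i\psi}\,d\tau=-3\int_{-\Lambda/2}^{\Lambda/2}wZ^2\,d\lambda,\qquad Z\equiv\sqrt W e^{i\psi}. \tag{5.8}
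$$

We evaluate this by continuing $Z$ to complex $\lambda$. Using Eq. (4.5), $w''=\tfrac12\,dU/dw$, and then Eq. (4.2),

$$
\frac{Z''}{Z}=\frac{x^2U-C^2}{W^2}+\frac{x^2w\,(1-bw+3x^2w^2)}{W}=3x^2w-b. \tag{5.9}
$$

For $a=0$ the same equation governs the vertical displacement of the body [21].

By Eq. (4.1), $w(\lambda)$ is an even elliptic function with periods $\Lambda$ and $i\bar\Lambda$, where $\bar\Lambda$ is real. Along the imaginary axis it falls from $w_1$ to $-\infty$, which it reaches at $\lambda_*=i\bar\Lambda/2$. This is its only pole in a period rectangle. In terms of $z=\lambda-\lambda_*$, the function $w$ is even and $w=2/(x^2z^2)+O(1)$.

Equation (5.9) is therefore Lamé's equation of degree two [27], $Z''=[6/z^2+O(1)]Z$. It has an even and an odd solution,

$$
Z_e=z^{-2}[1+O(z^2)],\qquad Z_o=z^3[1+O(z^2)],\qquad Z_eZ_o'-Z_e'Z_o=5 .
$$

No logarithm arises, because the recursion for the coefficient of $z^{2j-2}$ in $Z_e$ has the nonzero divisor $2j(2j-5)$. Hence $Z$ is meromorphic in the whole plane.

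The function $\tilde Z(\lambda)=Z(-\lambda)$ solves the same equation and equals $\sqrt We^{-i\psi}$ for real $\lambda$. By analytic continuation,

$$
Z\tilde Z=W,\qquad Z'\tilde Z-Z\tilde Z'=2iC. \tag{5.10}
$$

On the imaginary axis $W$ is positive and $Z(iy)=\sqrt W\exp(-C\int_0^y dy/W)$. This formula continues through $\lambda_*$, where $\sqrt W$ has a double pole and $1/W$ is regular. By Eq. (4.6), $C\int_0^{\bar\Lambda}dy/W=\Theta$. It follows that

$$
Z(\lambda+i\bar\Lambda)=e^{-\Theta}Z(\lambda),\qquad \lim_{\lambda\to\lambda_*}Z/\tilde Z=e^{-\Theta}. \tag{5.11}
$$

Since $W$ is even in $z$ and has a fourth-order pole, the first of Eqs. (5.10) requires

$$
Z=N(Z_e+cZ_o),\qquad \tilde Z=\tilde N(Z_e-cZ_o)
$$

for some constants $N$, $\tilde N$ and $c$. The second of Eqs. (5.10) gives $10\,cN\tilde N=2iC$, and Eq. (5.11) gives $N/\tilde N=e^{-\Theta}$. Only the odd part $2cN^2wZ_eZ_o$ of $wZ^2$ has a residue, so

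$$
\operatorname*{Res}_{\lambda_*}\,wZ^2=\frac{4cN^2}{x^2}=\frac{4iC}{5x^2}\,e^{-\Theta}. \tag{5.12}
$$

We now integrate $wZ^2$ around the rectangle with corners $\pm\Lambda/2$ and $\pm\Lambda/2+i\bar\Lambda$. This is the classical contour for Fourier coefficients of elliptic functions [27]. The vertical sides cancel, because $Z^2(\lambda+\Lambda)=e^{4\pi i\nu}Z^2(\lambda)$ and $2\nu$ is an integer. The top side is $-e^{-2\Theta}$ times the bottom side. Therefore $-(1-e^{-2\Theta})\mathcal A/3$ equals $2\pi i$ times the residue, or

$$
\boxed{\ \mathcal A=\frac{12\pi}{5}\,\frac{xE+a}{x^2\,\sinh\Theta}\ } \tag{5.13}
$$

This is exact in the eccentricity, the separation and $a$. It is strictly positive on every resonant eccentric orbit.

## VI. INSPIRALS WITH A PRECESSING SPIN

### A. Jump in the parallel spin

Write $\psi=\bar\psi+\psi_{\rm osc}(P,q_r)$, where $\psi_{\rm osc}$ is the periodic part of the geodesic solution and is odd in $q_r$. Then $d\bar\psi/dt=\nu\Omega_r+O(\epsilon)$. Expand

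$$
3w^3W\frac{d\tau}{dt}\,e^{2i\psi_{\rm osc}}=\sum_k c_k(P)\,e^{-ikq_r}.
$$

The $c_k$ are real and decay exponentially in $|k|$. On the $n$th resonance $c_n=-\mathcal A/T_r$, where $T_r=2\pi/\Omega_r$. Equation (5.5) becomes

$$
\frac{d\chi_\parallel}{d\tilde t}=-\frac{\kappa-1}{2}\,\chi_\perp^2\sum_kc_k\sin\gamma_k+O(\epsilon),\qquad \gamma_k=2\bar\psi-kq_r. \tag{6.1}
$$

Let $\Gamma_k(\tilde t)$ be the integral of $(2\nu-k)\Omega_r$ along the adiabatic inspiral, from which $P$ differs by $O(\epsilon)$. Each term of Eq. (6.1) is the imaginary part of $G_ke^{i\Gamma_k/\epsilon}$ for some amplitude $G_k$. By Eqs. (5.5)–(5.7), $G_k$ and $dG_k/d\tilde t$ are bounded uniformly in $\epsilon$, with bounds summable in $k$. Away from stationary points of $\Gamma_k$, one integration by parts shows that the total contribution is $O(\epsilon)$.

Near a crossing at $\tilde t_n$ we split $G_n$ into $G_n(\tilde t_n)$ and a remainder of size $O(|\tilde t-\tilde t_n|)$. The remainder contributes $O(\epsilon)$ from the interval $|\tilde t-\tilde t_n|<\epsilon^{1/2}$. Outside this interval, integration by parts bounds its contribution by a multiple of $\epsilon\int d\tilde t/|\tilde t-\tilde t_n|=O(\epsilon\ln\epsilon^{-1})$.

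The constant part is an ordinary stationary-phase integral, with

$$
\frac{d^2\Gamma_n}{d\tilde t^2}=\frac{4\pi\delta_n}{T_r^2},\qquad \delta_n\equiv T_r\frac{d\nu}{d\tilde t}\bigg|_{\tilde t_n}.
$$

Thus $\epsilon\delta_n$ is the adiabatic change of $\nu$ in one radial period. The integral gives a step at $\tilde t_n$ of height

$$
\Delta_n\chi_\parallel=\epsilon^{1/2}(\kappa-1)\,\chi_\perp^2\,\frac{\mathcal A_n}{\sqrt{8|\delta_n|}}\,
\sin\!\left(\gamma_n+\frac\pi4\operatorname{sgn}\delta_n\right), \tag{6.2}
$$

together with a transient of size $O(\min\{\epsilon^{1/2},\,\epsilon/|\tilde t-\tilde t_n|\})$. Here $\mathcal A_n$ and $\gamma_n$ are evaluated at the crossing. At each apastron passage $\gamma_n$ equals $2\psi$ modulo $2\pi$.

### B. Dephasing and waveforms

We remove $q_r$ from the right-hand sides of Eqs. (5.7) by a near-identity transformation [28]. Only one angle is averaged, so there are no small divisors. The transformation contains $\chi_\parallel$ at $O(\epsilon^2)$ in $P$ and at $O(\epsilon)$ in $q_A$. Since $d\chi_\parallel/dt=O(\epsilon)$, the time dependence of $\chi_\parallel$ affects only the remainders. The averaged variables $P$ and $\Phi_A$ therefore obey

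$$
\begin{aligned}
\frac{dP}{d\tilde t}&=\mathcal F^{(0)}(P)+\epsilon\left[\mathcal F^{(1)}+\chi_\parallel(\tilde t)\,\mathcal F^{(s)}\right]+O(\epsilon^2),\\
\frac{d\Phi_A}{d\tilde t}&=\epsilon^{-1}\Omega_A(P)+\Omega^{(1)}_A+\chi_\parallel(\tilde t)\,\Omega_A^{(s)}+O(\epsilon).
\end{aligned} \tag{6.3}
$$

Here $\mathcal F^{(s)}$ is the linear-in-spin correction to the fluxes, and $\Omega_A^{(s)}=\partial\Omega_A/\partial s_\parallel$ at fixed $E$ and $J$. Both are known [6–8,12].

Freezing $\chi_\parallel$ at its initial value and dropping the remainders gives the 1PA model, with phases $\Phi^{\rm 1PA}_A$. Let $\epsilon Y$, $\delta\Phi_A$ and $\delta\chi_\parallel$ be the differences between the true solution and the 1PA solution with the same initial data. Grönwall's inequality shows that $Y$ is bounded. Up to $O(\epsilon)$ we then have the linear system

$$
\frac{dY}{d\tilde t}=\frac{\partial\mathcal F^{(0)}}{\partial P}\,Y+\delta\chi_\parallel\,\mathcal F^{(s)},\qquad
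\frac{d\,\delta\Phi_A}{d\tilde t}=\frac{\partial\Omega_A}{\partial P}\,Y+\delta\chi_\parallel\,\Omega^{(s)}_A, \tag{6.4}
$$

with coefficients evaluated on the adiabatic inspiral.

Let $D_A(\tilde t,\tilde t_n)$ be the solution $\delta\Phi_A$ when $\delta\chi_\parallel$ is a unit step at $\tilde t_n$. This is the ordinary aligned-spin dephasing per unit $\chi_\parallel$, for two inspirals matched in $E$, $J$ and phase at $\tilde t_n$. The actual $\delta\chi_\parallel$ is the sum of the steps (6.2) and a remainder whose absolute value integrates to $O(\epsilon\ln\epsilon^{-1})$. By linearity,

$$
\boxed{\ \begin{aligned}
\Phi_A=\Phi_A^{\rm 1PA}&+\epsilon^{1/2}(\kappa-1)\chi_\perp^2\sum_{\tilde t_n<\tilde t}
\frac{\mathcal A_n\,D_A(\tilde t,\tilde t_n)}{\sqrt{8|\delta_n|}}
\sin\!\left(\gamma_n+\frac\pi4\operatorname{sgn}\delta_n\right)\\
&+O(\epsilon\ln\epsilon^{-1})
\end{aligned}\ } \tag{6.5}
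$$

The sum runs over the crossings, and $\mathcal A_n$ is given by Eq. (5.13). Appendix B shows that for $a=0$ the response $(D_r,D_\varphi)$ never vanishes identically, so every resonance contributes when $\kappa\ne1$. For a black hole secondary, Eq. (6.5) shows that the 1PA phases remain accurate to $O(\epsilon\ln\epsilon^{-1})$ across these resonances.

The waveform is a sum of modes $H_{lmk}(P)\,e^{-i(m\Phi_\varphi+k\Phi_r)}$, with relative amplitude corrections of $O(\epsilon)$ [11]. Inserting Eq. (6.5) therefore gives its complete correction at relative order $\epsilon^{1/2}$.

### C. The phase at resonance

To predict $\gamma_n$ from initial data we need $\bar\psi$ to 1PA order, and hence the $O(s)$ correction to the precession frequency. The part of Eq. (5.6) proportional to $\cos2\psi$ integrates to $O(\epsilon^{1/2})$, by the argument of Sec. VI A. The rest gives the mean advance per radial period,

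$$
2\pi\nu_s=\oint\left[\frac{C}{W}+\frac32(\kappa-1)\,s_\parallel\,w\,(1+3x^2w^2)\right]\frac{dw}{\sqrt U}+O(s^2). \tag{6.6}
$$

In $C$ and $U$ the energy is replaced by $E-s_\parallel xw^3$, and $x$ is given by Eq. (5.2).

The other inputs do not depend on the spin. They are the self-force correction to the precession [29] and the non-spinning 1PA inspiral. Where the latter is unavailable, $\gamma_n$ must be treated as a parameter. Rotating the initial spin about $e_3$ shifts $\gamma_n$ by twice the rotation angle, up to $O(\epsilon^{1/2})$, so all its values occur.

### D. Sample results

For $a=0$ and $e\to0$, Eq. (4.8) gives $\nu^2=(p-3)/(p-6)$. The resonances then lie at $p_n=6+12/(n^2-4)$.

In the same limit $\Theta=2\int_{e/2}^\infty g\,dy/y+o(1)$, with $e=0$ inside $g$. In terms of $\xi=[1+2y/(p_n-6)]^{1/2}$,

$$
2\int g\,\frac{dy}{y}=n\ln\frac{\xi-1}{\xi+1}+\ln\frac{3\xi^2+3n\xi+n^2-1}{3\xi^2-3n\xi+n^2-1}.
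$$

To leading order in $e$, Eq. (5.13) becomes

$$
\mathcal A_n\simeq\frac{24\pi}{5}\,\frac{p_n-2}{p_n^{3/2}}\,\frac{(n+1)(n+2)}{(n-1)(n-2)}\left[\frac{(n^2-4)\,e}{48}\right]^n. \tag{6.7}
$$

| $n$ | $p_n$ | $\mathcal A_n$ as $e\to0$ |
|---|---|---|
| 3 | $42/5$ | $0.045\,e^3$ |
| 4 | $7$ | $0.080\,e^4$ |
| 5 | $46/7$ | $0.23\,e^5$ |

The resonances lie in the strong field and vanish with the eccentricity, so they are absent from quasicircular calculations such as Ref. [14].

### E. Consistency check

We can check Eq. (5.13) for $n=3$ and $a=0$ without the contour argument. Let $\theta=2\pi\lambda/\Lambda$ and $X=\varrho\exp(-i\theta)$, with $\varrho=e/[4(p-6)]$. At order $e^3$ only powers of $X$, and not of its conjugate, contribute to the average. The Fourier series of the elliptic function $w$ gives

$$
w=\frac1p-2\left(1-\frac6p\right)(X+2X^2+3X^3)+\cdots .
$$

We insert $Z=\sqrt{W_0}\,e^{i\nu\theta}\sum_j z_jX^j$ in Eq. (5.9), where $z_0=1$ and $W_0=W(1/p)$. This gives

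$$
j(2\nu-j)\,z_j=-6\sum_{k=1}^jk\,z_{j-k}.
$$

As $\nu\to3/2$ the solution is $(z_1,z_2,z_3)=(-3,3,9)$, and the square of the series is $1-6X+15X^2+O(X^4)$. The mean of $wZ^2$ is therefore $-12(1-6/p)W_0\varrho^3$.

Using $\Lambda=2\pi/(x\sqrt{1-6/p})$ and $C\Lambda/W_0=3\pi$, Eq. (5.8) gives $\mathcal A_3=48\pi(C/x^2)\varrho^3$. This agrees with Eq. (6.7) in sign and magnitude.

## VII. CHAOTIC ORBITS AT THE SEPARATRIX

The resonances accumulate at the separatrix, where the same integral decides whether the motion is chaotic. In this section we set $a=0$, omit the self-force, and use Melnikov's method [30].

We use the untruncated MPD equations with the quadrupole potential $-\kappa\,\mathcal E_{ij}S_iS_j/(2\mu)$. These exactly conserve a mass, the spin magnitude and the Killing charges [18], and they reduce to Eq. (2.1) for small spin. The case $\kappa=0$ is the usual pole-dipole system.

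### A. The homoclinic integral

Fix an unstable circular orbit of radius $r_0=1/w_0$, with $4<r_0<6$. Its homoclinic geodesic is

$$
w=w_0-(3w_0-\tfrac12)\operatorname{sech}^2(k_0\lambda),\qquad k_0^2=\tfrac14x^2(6w_0-1).
$$

Equations (5.9)–(5.12) still hold, with $\bar\Lambda=\pi/k_0$. As $\operatorname{Re}\lambda\to\pm\infty$ we have $Z\propto e^{i\omega_0\lambda}$, where $\omega_0^2=x^2(1-3w_0)$ by Eq. (5.9). Comparison with Eq. (5.11) gives $\Theta=\omega_0\bar\Lambda$.

We integrate $wZ^2$ around the rectangle with corners $\pm R$ and $\pm R+i\bar\Lambda$. The vertical sides now supply boundary terms, and we obtain

$$
\lim_{R\to\infty}\left\{\int_{-R}^R3wZ^2\,d\lambda-\left[\frac{3wZ^2}{2i\omega_0}\right]_{-R}^{R}\right\}=-\mathcal A_h, \tag{7.1}
$$

$$
\mathcal A_h=\frac{12\pi}{5}\,\frac{r_0-2}{r_0^{3/2}}\,\operatorname{csch}\!\left(2\pi\sqrt{\frac{r_0-3}{6-r_0}}\right)>0. \tag{7.2}
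$$

### B. Splitting of the separatrix

Fix the magnitude of the total specific angular momentum at $r_0/\sqrt{r_0-3}$, and factor out rotations and time translations. This leaves a four-dimensional system in $(r,u^r,\hat{\mathbf s})$, where $\hat{\mathbf s}=\mathbf s/s$. It conserves $E$ and depends smoothly on $s$, including at $s=0$.

At $s=0$ the sphere $\{r=r_0,\ u^r=0\}$ is a compact, normally hyperbolic invariant manifold on which the flow is a rigid rotation. By Fenichel's theorems [31] such a manifold persists for small $s$. The manifold and its stable and unstable fibers depend on $s$ and on the base point with any prescribed finite smoothness.

The geodesic energy is stationary at the circular orbit, where it has the value $E_0$. On the perturbed sphere, Eq. (5.2) therefore gives

$$
E=E_0-s\,\hat s_3\,xw_0^2(1-3w_0)+O(s^2).
$$

Choose a tilt $0<\beta<\pi$ and fix $E=E_0-s\cos\beta\,xw_0^2(1-3w_0)$. By the implicit function theorem this energy level meets the sphere in a circle near $\hat s_3=\cos\beta$. The circle is a periodic orbit $\mathcal O$, and it is hyperbolic within the level.

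We take the section $u^r=0$ at the apastron of the homoclinic orbit. There $\partial E/\partial r\ne0$, so $\hat s_3$ and the spin azimuth $\psi_a$ serve as coordinates. The unstable and stable manifolds of $\mathcal O$ cut the section in graphs $\hat s_3=y_-(\psi_a;s)$ and $\hat s_3=y_+(\psi_a;s)$. Both are smooth in $s$ and equal $\cos\beta$ at $s=0$.

By Eq. (5.5), along these trajectories

$$
\hat s_3'=s\operatorname{Im}K+O(s^2),\qquad K=-\tfrac32(\kappa-1)\sin^2\!\beta\;wZ^2e^{2i\psi_a}.
$$

On $\mathcal O$ the corresponding $K$ is a pure exponential, so there $\hat s_3=\bar y+s\operatorname{Im}[K/(2i\omega_0)]+O(s^2)$ for a constant $\bar y$.

Each trajectory on either manifold approaches a trajectory on $\mathcal O$ exponentially, uniformly in $s$. We integrate the difference between their values of $\hat s_3'$. Dominated convergence and smoothness in $s$ give

$$
y_\pm=\bar y+s\lim_{R\to\infty}\operatorname{Im}\left[\frac{K(\pm R)}{2i\omega_0}+\int_{\pm R}^0K\,d\lambda\right]+O(s^2).
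$$

Subtracting and using Eq. (7.1),

$$
\boxed{\ y_--y_+=\frac s2\,(\kappa-1)\,\mathcal A_h\sin^2\!\beta\,\sin2\psi_a+O(s^2)\ } \tag{7.3}
$$

The remainder is also $O(s^2)$ after differentiation in $\psi_a$. For $\kappa\ne1$ the leading term has simple zeros, so the two manifolds intersect transversally for all sufficiently small $s>0$.

The Smale–Birkhoff theorem [30] states that near a transverse homoclinic orbit some iterate of the return map has an invariant set on which it is conjugate to a shift on two symbols. The motion is thus chaotic in this sense for every $\kappa\neq1$, every $4<r_0<6$ and every $0<\beta<\pi$, once $s$ is small enough. For $\kappa=0$ this proves the existence of the chaotic orbits indicated numerically in Refs. [20,21].

## VIII. CONCLUSIONS

We have extended the spin-dependent phase of an eccentric inspiral from $O(\epsilon^0)$ to $O(\epsilon^{1/2})$, for any orientation of the secondary's spin. The new term is the first through which the orbital phases depend on $\chi_\perp$ or on the quadrupole, and it is proportional to $(\kappa-1)\chi_\perp^2$. It can be added to a 1PA model by tracking the spin phase and updating $\chi_\parallel$ with Eq. (6.2) at each crossing, holding $E$ and $J$ fixed. No new fluxes are needed.

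The coefficients $\mathcal A_n$ are numerically small. For neutron stars we expect a dephasing well below a radian, which at realistic mass ratios need not exceed the 2PA terms. We have not evolved inspirals numerically or assessed detectability. Our expansion also requires $|\kappa-1|\chi\,\epsilon^{1/2}\ll1$. Rapidly rotating white dwarfs, with $\kappa\sim10^3$–$10^5$ [14], can violate this condition. For them Eq. (5.13) still gives the averaged quadrupole torque, but the crossing must be treated nonlinearly.

The natural extension is to inclined orbits about a rotating primary. These orbits are not symmetric under reflection, so the self-torque may contribute to the jumps at the same order, possibly even for a black hole secondary.

## APPENDIX A: LOWER BOUND ON THE PRECESSION FREQUENCY

We integrate $C/(W\sqrt U)$ along the real $w$ axis and close the contour in the upper half-plane. We take the branch with $\sqrt U>0$ for $w>w_3$. It is negative on $(w_1,w_2)$ and imaginary on the other two intervals.

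The only pole is at $w=i/x$, where $U=C^2/x^2$ by Eq. (4.2). Each factor $w-w_j$ has argument in $(\pi/2,\pi)$ there, so $\sqrt U=-C/x$. The integral therefore equals $-\pi$, and its real part gives

$$
\nu=1+\frac1\pi\int_{w_3}^\infty\frac{C\,dw}{W\sqrt U}>1 .
$$

## APPENDIX B: NONVANISHING OF THE PHASE RESPONSE

By Eq. (6.4), the slope of $D_A$ just after $\tilde t_n$ is $\Omega^{(s)}_A$. It is enough to show that $\Omega_\varphi/\Omega_r$ has a nonzero derivative with respect to $s_\parallel$ at fixed $E$ and $J$.

For $a=0$ let $\sigma=Es_\parallel/J$ and $\zeta=(1-\sigma)w$. Equations (4.1) and (5.2), with $\varphi'=x$, give to first order in $\sigma$

$$
\left(\frac{d\zeta}{d\varphi}\right)^2=\frac{E^2-1}{J^2}+\frac{2(1+\sigma)}{J^2}\,\zeta-\zeta^2+2\zeta^3 .
$$

The roots $0<\zeta_1<\zeta_2<\zeta_3$ sum to $1/2$, so

$$
\frac{\Omega_\varphi}{\Omega_r}=\frac1{2\pi}\int_0^{2\pi}\frac{dv}{\sqrt{3\zeta_3-\tfrac12+(\zeta_2-\zeta_1)\cos v}} .
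$$

Increasing $\sigma$ raises the cubic for $\zeta>0$. This lowers $\zeta_1$ and $\zeta_3$ and raises $\zeta_2$, each at a nonzero rate. Lowering $\zeta_3$ increases the integral. So does increasing $\zeta_2-\zeta_1$, by convexity of the inverse square root. The derivative is therefore strictly positive.
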